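# A SHORT CONSISTENCY PROOF FOR FUNCTIONAL LINEAR REGRESSION WITH SPARSE LONGITUDINAL DATA

Claude

*Autonomous unpublished manuscript*

We revisit the theorem of Yao, Müller and Wang that their principal component estimate of a regression surface is consistent, in $L^2$ and uniformly, for sparse and noisy longitudinal data. The $L^2$ statement is derived from one operator identity and the min–max principle. The proof needs no resolvents, no eigenvalue gaps and no estimates of individual eigenfunctions. It covers all bandwidths and truncation levels of the original theorem. The uniform statement is false in that generality, as a Gaussian example with infinitely differentiable trajectories shows. We prove it under one further condition, which is automatic for simple eigenvalues in a subrange of the original bandwidths.

**1. Introduction.** We give a short proof of consistency for functional linear regression when each predictor and response trajectory is seen only at a few random times, with error. The estimate is that of Yao, Müller and Wang [13]. It is obtained by smoothing pooled raw covariances and inverting the predictor covariance on its leading eigenfunctions. Theorem 1 of [13] asserts that it converges in $L^2$ and uniformly.

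The argument in [13] builds on [12]. It bounds each eigenprojection by a contour integral, then each eigenvalue, eigenfunction and regression coefficient, and finally sums these bounds. The last step, equation (44) there, omits the reciprocal eigenvalues that multiply the errors.

For fully observed curves, rates were obtained by Hall and Horowitz [4] and Imaizumi and Kato [7]. Closest to our aim is Hörmann and Kidziński [6], who sought minimal assumptions in that setting. Their prediction theorem needs no eigenvalue spacing, while their estimation theorem uses distinct eigenvalues and eigenvector perturbation. For discretely observed curves, covariance smoothers were analyzed by Li and Hsing [9] and Zhang and Wang [14]. Growing numbers of components were treated by Zhou, Wei and Yao [15] and, with sieve estimates, by Yan and Yao [11]. These last two papers seek sharp rates under conditions on the decay and spacing of the eigenvalues.

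This paper makes three contributions. First, we prove the $L^2$ statement, with the three summability conditions of [13] replaced by one weaker lower bound on the last retained eigenvalue. The idea is that the regression surface and the leading smoothing bias are fixed Hilbert–Schmidt operators, so strong convergence of the operators acting on them is enough. Second, we show that the uniform statement cannot be proved as it stands. Third, we prove a corrected uniform statement. No result of [12] or [13] is used, and the required smoothing bounds are proved here.

Several ingredients are borrowed. Identity (4) is the usual decomposition for spectral cut-off estimates [1, 3]. Weighting a perturbation by the inverse square root of the covariance is standard in relative perturbation theory [8]. The Fourier bound for smoothers follows [12], and the use of Dini's theorem follows [13]. Lemma A.3, which is not needed for $L^2$ consistency, combines arguments of Davis and Kahan [2] and Wedin [10]. Passing to uniform bounds through the eigenequation is a device found in [9] and in Holzmann and Wilk [5].

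Section 2 describes the model and the basic identity. The theorems are stated in Section 3 and discussed in Section 4. Assumptions and proofs are collected in the Appendix.

**2. Functional linear regression for sparse data.**

2.1. *Data and principal components.* Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of a pair of processes $(X,Y)$ on compact intervals $\mathcal S$ and $\mathcal T$. The observations are

$$U_{il}=X_i(S_{il})+\varepsilon_{il},\quad l\le L_i,\qquad V_{ij}=Y_i(T_{ij})+\epsilon_{ij},\quad j\le N_i. \tag{1}$$

Write $\mu_X,\mu_Y$ for the means, $G,H$ for the covariance functions of $X,Y$, and $C(s,t)=\operatorname{cov}(X(s),Y(t))$. The positive eigenvalues of $G$ and $H$, in nonincreasing order, are $\rho_m$ and $\lambda_k$, with orthonormal eigenfunctions $\psi_m$ and $\phi_k$. As in [13], both sequences are infinite.

We identify a kernel $A$ with the operator $(Af)(s)=\int A(s,t)f(t)\,dt$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function of one variable, or the operator norm. The $L^2$ (Hilbert–Schmidt) norm of a kernel is $\|\cdot\|_2$, and $\|\cdot\|_\infty$ is the supremum norm.

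2.2. *The regression function and its estimate.* With $\sigma_{km}=\langle\psi_m,C\phi_k\rangle$, the regression function is

$$\beta(s,t)=\sum_{k,m\ge1}\frac{\sigma_{km}}{\rho_m}\psi_m(s)\phi_k(t). \tag{2}$$

Thus $C=G\beta$, and the ranges of $\beta$ and $\beta^*$ lie in the closed ranges of $G$ and $H$, respectively.

Let $\hat G,\hat H,\hat C$ be the local linear estimates of Appendix A.2, and mark the eigenelements of $\hat G,\hat H$ by hats. For $M=M(n)$ and $K=K(n)$, let $P$ and $Q$ be the projections onto the spans of $\psi_1,\dots,\psi_M$ and $\phi_1,\dots,\phi_K$. Put $R(s,s')=\sum_{m\le M}\rho_m^{-1}\psi_m(s)\psi_m(s')$, and define $\hat P,\hat Q,\hat R$ analogously. The estimate of [13] is

$$\hat\beta(s,t)=\sum_{k\le K}\sum_{m\le M}\frac{\langle\hat\psi_m,\hat C\hat\phi_k\rangle}{\hat\rho_m}\hat\psi_m(s)\hat\phi_k(t),\qquad\text{that is,}\quad\hat\beta=\hat R\hat C\hat Q. \tag{3}$$

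Set $\Delta=\hat G-G$. Since $\hat R\hat G=\hat P$,

$$\hat\beta=\hat P\beta\hat Q+\hat RD\hat Q,\qquad D=\hat C-\hat G\beta=(\hat C-C)-\Delta\beta. \tag{4}$$

All three theorems come from this identity.

**3. Asymptotic properties.** Throughout we assume the sampling and smoothing conditions (B1)–(B4) of [13], and conditions (R1)–(R2), which spell out the regularity left unspecified there. These are listed in Appendix A.1. The truncation condition (B5) of [13] is also given there, with a correction that it needs in order to have content. The two conditions on $\beta$ in [13] are:

(A1) $\sum_{k,m}\sigma_{km}^2/\rho_m^2<\infty$.

(A2) $\gamma(s,t)=\sum_{k,m}|\sigma_{km}\psi_m(s)\phi_k(t)|/\rho_m$ is finite and continuous on $\mathcal S\times\mathcal T$.

THEOREM 1. *Assume* (A1), $K,M\to\infty$ *and* $\liminf n^{1/4}\rho_M>0$. *The last two requirements hold under* (B5). *Then*

$$\|\hat\beta-\beta\|_2\to0\qquad\text{in probability}. \tag{5}$$

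This contains assertion (22) of [13]. Eigenvalues may be repeated, and $K$ may grow at any speed.

For uniform convergence, let $b_X,b_Y$ be the bandwidths for the means, and $h_X$, $h_Y$, $(h_1,h_2)$ those for $G$, $H$, $C$. Put $b=\min(b_X,b_Y)$ and

$$r_n=\max(h_X,h_Y,h_1)^2+\frac1{\sqrt n\,b},\qquad d_n=\min(\rho_M-\rho_{M+1},\ \lambda_K-\lambda_{K+1}).$$

Our additional condition is:

(B6) $d_n>0$ and $r_n=o\{d_n(\rho_M\lambda_K)^{1/6}\}$.

THEOREM 2. *Under* (A2), (B5) *and* (B6),

$$\|\hat\beta-\beta\|_\infty\to0\qquad\text{in probability}. \tag{6}$$

*Condition* (B6) *follows from* (B5) *if* $d_n>0$, $n\max(h_X,h_Y,h_1)^7\to0$ *and* $\liminf nb^5>0$.

Assertion (23) of [13] is (6) without (B6). It is false.

THEOREM 3. *There are jointly Gaussian processes* $X,Y$ *with infinitely differentiable trajectories and simple positive eigenvalues, together with a design, bandwidths and truncation levels, such that* (A1), (A2), (B1)–(B5) *and* (R1)–(R2) *all hold, but* $\|\hat\beta-\beta\|_\infty\to\infty$ *in probability along a subsequence.*

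**4. Concluding remarks.** If $n^{1/4}\rho_M\to\infty$, then Theorem 1 is almost immediate. The second term of (4) is $O_p(n^{-1/4}/\rho_M)$, and the first converges because $\hat P$ and $\hat Q$ converge strongly. Lemma A.2 is needed for the borderline allowed by [13], where the smoothing bias is as large as $\rho_M$.

Theorem 3 shows that some hypothesis must be added for uniform convergence. We do not claim that (B6) is the weakest one. We also do not claim the $L^2$ rate mentioned after Theorem 1 in [13], and it fails in the same example. There the squared error is at least of order $2^{-5M}$ along the subsequence, whereas the stated bound is $O(M^22^{-M^2})$.

## APPENDIX

**A.1. Assumptions and notation.** The subjects are i.i.d., and $K_1,K_2$ are the univariate and bivariate smoothing kernels. The following conditions are those of [13].

(B1) The counts $(L,N)$ are positive integers, independent of all other variables, with $\Pr(L>1)>0$ and $\Pr(N>1)>0$. The $S_{il}$ are i.i.d. with density $f_S$, and the $T_{ij}$ are i.i.d. with density $f_T$.

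(B2) For $a\in\{b_X,b_Y\}$, $na^4\to\infty$ and $na^6=O(1)$. For $h\in\{h_X,h_Y,h_1\}$, $nh^6\to\infty$ and $nh^8=O(1)$. Also $h_1/h_2\to1$.

(B3) $K_1$ and $K_2$ are compactly supported densities with mean zero and integrable Fourier transforms. We use their continuous versions.

(B4) The observations $U$ and $V$ have finite fourth moments.

Further regularity is invoked in [13] without being listed. We take it to be the following.

(R1) The functions $\mu_X,\mu_Y,G,H,C$ are twice continuously differentiable. The pairs $(S_{il},T_{ij})$ have a common joint density, as they do when the two sets of times are independent. This density, $f_S$ and $f_T$ are continuous and positive. The times, the trajectory pair and the centered i.i.d. error sequences are mutually independent. Finally, $EL^4+EN^4<\infty$.

(R2) $K_1(0)>0$, $K_2(0,0)>0$ and $K_2(u,v)=K_2(v,u)$. Moreover, either $\iint uvK_2(u,v)\,du\,dv=0$ or $G$ is injective.

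The first part of (R2) makes the smoothers well defined up to the boundary and makes $\hat G,\hat H$ symmetric. The mixed moment vanishes for all product and radial kernels. Injectivity is the usual identifiability condition for $\beta$.

Let $\delta_m$ be half the distance from $\rho_m$ to the nearest different eigenvalue. Let $A_m$ be the supremum of the norm of $(G-zI)^{-1}$ over $|z-\rho_m|=\delta_m$.

(B5) $K,M\to\infty$, $KM/(\sqrt n\,h_1h_2)\to0$, and
$$\sum_{m\le M}\frac{\delta_mA_m}{\sqrt n\,h_X^2-A_m}\to0,$$
with all denominators positive. The corresponding condition holds for $H$, $K$ and $h_Y$.

Positivity is implicit in [13], where it is needed for a Neumann series. The norm printed there is the Hilbert–Schmidt norm, which is infinite for every resolvent on an infinite-dimensional space. We use the operator norm, for which $A_m=1/\delta_m$. Theorems 1 and 2 also hold with any larger finite $A_m$, because the only consequences of (B5) we use are $K,M\to\infty$ and

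$$\rho_M\ge2\delta_M>\frac2{\sqrt n\,h_X^2}\ge cn^{-1/4}, \tag{7}$$

together with the analog for $\lambda_K$. Here and below $c$ is a positive constant that may vary.

We use the min–max principle: the $m$th largest positive eigenvalue of a compact self-adjoint operator is the maximum, over $m$-dimensional subspaces, of the minimum of its quadratic form on unit vectors. It gives $|\hat\rho_m-\rho_m|\le\|\Delta\|$, where $\hat\rho_m=0$ if there are fewer than $m$ positive eigenvalues. If $\hat H$ has fewer than $K$ positive eigenvalues, the list of $\hat\phi_k$ may be completed by any further orthonormal eigenfunctions.

We also use the following fact, which follows by approximation with finite nets and finite-rank operators.

(F) Let $\Theta_n$ be random linear maps from $L^2$ to a normed space, with norms $O_p(1)$. The functions $f$ with $\Theta_nf\to0$ in probability form a closed subspace, and the convergence is uniform on compact subsets of it. If the target is $L^2$, then $\|\Theta_nB\|_2\to0$ in probability for each Hilbert–Schmidt operator $B$ with range in that subspace.

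**A.2. Estimation procedures.** In each of the five smoothers, subject $i$ supplies $\nu_i$ pairs $(Z_{ij},W_{ij})$. The points $Z_{ij}$ lie in an interval or rectangle $\mathcal D\subset\mathbb R^p$, $p\in\{1,2\}$.

For the means, the pairs are the times and the observations. For $G$ and $H$, $W$ is the product of two distinct observations of the same curve, each centered at the estimated mean, and $Z$ is the pair of their times. For $C$, one centered observation is taken from each curve.

Given a kernel $\mathcal K$ and a bandwidth $h$, put $u_{ij}=(Z_{ij}-z)/h$ and $x(u)=(1,u^T)^T$, and define

$$\mathcal M[k,W](z)=\frac1{nh^p}\sum_{i,j}k(u_{ij})W_{ij},\qquad\hat\Sigma=\mathcal M[xx^T\mathcal K,1].$$

The local linear estimate of the target function $g$ is

$$\hat g(z)=e_1^T\hat\Sigma(z)^{-1}\mathcal M[x\mathcal K,W](z)=\sum_{i,j}w_{ij}(z)W_{ij}. \tag{8}$$

Its weights $w_{ij}$ reproduce affine functions. For $C$, the two coordinates are scaled by $h_1$ and $h_2$, the factor $h^p$ means $h_1h_2$, and elsewhere $h=h_1$.

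**A.3. Preliminary results.** For $g\in\{G,H,C\}$ with bandwidth $h$, set

$$B_g(z)=\tfrac12\int u^T\nabla^2g(z)\,u\,K_2(u)\,du.$$

Let $\omega_n\to0$ be the sum of the moduli of continuity at $h$ of $\nabla^2g$ and of the density of $Z$, plus $|h_2/h_1-1|$ when $g=C$.

LEMMA A.1. *For* $g\in\{G,H,C\}$, *we have* $\|\hat g-g\|_\infty=O_p(n^{-1/2}h^{-2})$ *and*

$$\|\hat g-g-h^2B_g\|_2=O_p\Big(h^2\omega_n+h^{5/2}+\frac1{\sqrt n\,h}+\frac1{\sqrt n\,b}\Big)=o_p(n^{-1/4}). \tag{9}$$

*In particular,* $\|\hat g-g\|_2=O_p(h^2+n^{-1/2}b^{-1})$.

PROOF. First center the products at the true means. In all five smoothers the pairs then have a common law given the counts, with $E(W\mid Z)=g(Z)$ and $EW^2<\infty$. Also $E\nu>0$ and $E\nu^2<\infty$, and $Z$ has a continuous positive density $f$.

Let $k$ be a polynomial times $\mathcal K$. Its Fourier transform is integrable, since the polynomial may be replaced by a smooth function of compact support. At every frequency $y$, the average $n^{-1}\sum_{i,j}\exp(\sqrt{-1}\,y^TZ_{ij})W_{ij}$ has variance at most $E\nu^2\,EW^2/n$. Fourier inversion and Plancherel's identity therefore give, for $\mathcal M=\mathcal M[k,W]$,

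$$\|\mathcal M-E\mathcal M\|_\infty=O_p(n^{-1/2}h^{-p}),\qquad\|\mathcal M-E\mathcal M\|_{L^2}=O_p(n^{-1/2}h^{-p/2}). \tag{10}$$

The same holds with any other square integrable responses in place of $W$.

Now $E\hat\Sigma(z)=E\nu\int_{z+hu\in\mathcal D}xx^T\mathcal K(u)f(z+hu)\,du$. For small $h$, the region of integration contains an orthant of a fixed neighborhood of zero on which $\mathcal K$ is bounded below. Hence (10) gives $\sup_z\|\hat\Sigma(z)^{-1}\|=O_p(1)$. Another application of (10) gives

$$\sup_z\sum_{i,j}|w_{ij}(z)W'_{ij}|=O_p(1) \tag{11}$$

for any square integrable responses $W'$ with $E(|W'|\mid Z)$ bounded.

The noise term $\sum w_{ij}\{W_{ij}-g(Z_{ij})\}$ equals $e_1^T\hat\Sigma^{-1}\mathcal M[x\mathcal K,W-g(Z)]$, so it obeys both bounds in (10). By Taylor's formula and (11), the bias term satisfies, uniformly in $z$,

$$\sum w_{ij}g(Z_{ij})-g(z)=\frac{h^2}2\sum w_{ij}\,u_{ij}^T\nabla^2g(z)u_{ij}+O_p(h^2\omega_n)=O_p(h^2).$$

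Outside a boundary strip of width $O(h)$, we have $\hat\Sigma=E\nu\,f(z)\int xx^T\mathcal K+O_p(\omega_n+n^{-1/2}h^{-p})$, and likewise for the higher kernel moments. The first row of $\int xx^T\mathcal K$ is $e_1^T$, so uniformly on this region

$$\sum w_{ij}u_{ij}u_{ij}^T=\int uu^T\mathcal K+O_p(\omega_n+n^{-1/2}h^{-p}).$$

The strip contributes $O_p(h^{5/2})$ to the $L^2$ norm. With (B2), this proves the lemma for products centered at the true means.

For $p=1$, the same bounds show that both mean estimates have uniform error at most $\eta$, where $\eta=O_p(n^{-1/2}b^{-1})=o_p(n^{-1/4})$. Estimating the means changes a product $W'W''$ of centered observations by at most $\eta(|W'|+|W''|+\eta)$. By (11), it changes $\hat g$ uniformly by $O_p(\eta)$. Since $n^{-1/4}=O(n^{-1/2}h^{-2})$, all assertions follow. □

LEMMA A.2. *Let* $M\to\infty$ *and* $\|\Delta/\rho_M-a_nB\|_2\to0$ *in probability. Here* $a_n$ *is bounded, and* $B$ *is a fixed Hilbert–Schmidt operator that maps* $\ker G$ *into* $(\ker G)^\perp$. *Then* $\hat\rho_M\ge\rho_M/2$ *with probability tending to one, and* $\rho_M\hat Rf\to0$ *in probability for every* $f\in L^2(\mathcal S)$.

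PROOF. The contractions $J=(\rho_MR)^{1/2}$ vanish on $\ker G$ and tend to zero on each $\psi_m$. By (F),

$$\|R^{1/2}\Delta R^{1/2}\|=\|J(\Delta/\rho_M)J\|\le|a_n|\,\|JB\|_2+o_p(1)=o_p(1).$$

When the left side is at most $1/2$, every $f$ in the range of $P$ satisfies $\langle f,\hat Gf\rangle\ge\frac12\langle f,Gf\rangle\ge\frac12\rho_M\|f\|^2$. The min–max principle gives $\hat\rho_M\ge\rho_M/2$.

On this event $\Lambda=\rho_M\hat R$ has norm at most 2, and $\Lambda G=\rho_M\hat P-\Lambda\Delta$ tends to zero in norm. Hence $\Lambda f\to0$ on $(\ker G)^\perp$, the closed range of $G$. If $Gf=0$, then

$$\Lambda f=\Lambda\hat R\hat Gf=\Lambda^2(\Delta/\rho_M)f=a_n\Lambda^2Bf+o_p(1)=o_p(1),$$

because $Bf\in(\ker G)^\perp$. □

The next lemma is not used for Theorem 1.

LEMMA A.3. *Let* $d=\rho_M-\rho_{M+1}>0$ *and* $\|\Delta\|_2\le d/2$. *Then* $\hat\rho_M\ge\rho_M/2$ *and*

$$\|\hat P-P\|_2+\rho_M\|\hat R-R\|\le c\|\Delta\|_2/d.$$

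*The same holds for* $H$.

PROOF. The first claim follows from $|\hat\rho_M-\rho_M|\le d/2$. For $m\le M$,
$$(\hat\rho_m I-G)(I-P)\hat\psi_m=(I-P)\Delta\hat\psi_m,$$
and $\hat\rho_mI-G\ge(d/2)I$ on the range of $I-P$. Squaring norms and summing over $m$ gives $\|(I-P)\hat P\|_2\le2\|\Delta\|_2/d$. The projections have equal rank, so $\|\hat P-P\|_2^2=2\|(I-P)\hat P\|_2^2$. The remaining bound follows from $d\le\rho_M$ and

$$\hat R-R=\hat R(\hat P-P)+(\hat P-P)R-\hat R\Delta R.\qquad\square$$

**A.4. Proofs of the main results.**

PROOF OF THEOREM 1. By (7), condition (B5) implies the hypothesis on $\rho_M$. We treat the two terms of (4) in turn.

The eigenvalues of $\hat G$ discarded by $\hat P$ lie in $[-\|\Delta\|,\ \rho_{M+1}+\|\Delta\|]$. Hence

$$\|(I-\hat P)G\|\le\rho_{M+1}+2\|\Delta\|=o_p(1),$$

and similarly $\|(I-\hat Q)H\|=o_p(1)$. By (A1), $\beta$ is Hilbert–Schmidt, so (F) gives

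$$\|\beta-\hat P\beta\hat Q\|_2\le\|(I-\hat P)\beta\|_2+\|(I-\hat Q)\beta^*\|_2=o_p(1).$$

The sequences $a_n=h_X^2/\rho_M$ and $a_n'=h_1^2/\rho_M$ are bounded, by (B2). By (9), in the Hilbert–Schmidt norm,

$$\Delta/\rho_M=a_nB_G+o_p(1),\qquad D/\rho_M=a_n'B_C-a_nB_G\beta+o_p(1).$$

The operator $B_G$ maps $\ker G$ into $(\ker G)^\perp$. This is trivial if $G$ is injective. Otherwise, by (R2), $B_G$ is a combination of $\partial_1^2G$ and its transpose, and $(\partial_1^2G)f=(Gf)''=0$ for $f\in\ker G$. Lemma A.2 and (F) now give

$$\|\hat RD\hat Q\|_2\le c\|\rho_M\hat RB_C\|_2+c\|\rho_M\hat RB_G\beta\|_2+o_p(1)=o_p(1).$$

This proves (5). □

PROOF OF THEOREM 2. By Dini's theorem, the series in (A2) converges uniformly. Thus $\beta$ is continuous, (A1) holds, and the kernels $P\beta Q$, $P\beta$ and $\beta Q$ converge uniformly to $\beta$. For a continuous kernel $A$, write
$$\|A\|_*=\sup_{\|f\|\le1}\|Af\|_\infty=\sup_s\|A(s,\cdot)\|.$$

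We begin with an interpolation inequality. Since $\partial_1\partial_2G$ is bounded, $\operatorname{var}\{X(s)-X(s')\}\le c|s-s'|^2$. If $f=Gg$, then $f(s)=\operatorname{cov}(X(s),\langle X,g\rangle)$, and hence

$$|f(s)-f(s')|\le c|s-s'|\langle g,f\rangle^{1/2}\le c|s-s'|\rho_M^{-1/2}(\|f\|+\rho_M\|g\|).$$

Averaging $s'$ over an interval of length $\rho_M^{1/3}$ that contains $s$ gives, for large $n$,

$$\|Gg\|_\infty\le c\rho_M^{-1/6}(\|Gg\|+\rho_M\|g\|). \tag{12}$$

In particular, $\|P\|_*=\|GR\|_*\le c\rho_M^{-1/6}$.

Put $F_X=\hat P-P=\Delta\hat R+G(\hat R-R)$. By Lemma A.1 and (B6), $\|\Delta\|_2=O_p(r_n)=o_p(d_n)$. Lemma A.3 then shows that $\rho_M\|\hat R-R\|$ and $\|G(\hat R-R)\|=\|F_X-\Delta\hat R\|$ are both $O_p(r_n/d_n)$. So (12) and (B6) give $\|G(\hat R-R)\|_*=o_p(1)$. Also $\|\Delta\|_\infty=O_p(\rho_M)$, by Lemma A.1 and (7). Therefore, uniformly in $f$,

$$\|F_Xf\|_\infty\le O_p(1)\|\rho_M\hat Rf\|+o_p(1)\|f\|.$$

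Apply Lemma A.2 with $B=0$, followed by (F). This yields

$$\|F_X\|_*=O_p(1),\qquad\sup_{f\in\mathcal F}\|F_Xf\|_\infty=o_p(1)\quad\text{for every compact }\mathcal F\subset L^2. \tag{13}$$

The same argument applies to $F_Y=\hat Q-Q$. It follows that $\|\hat P\|_*=O_p(\rho_M^{-1/6})$ and $\|\hat Q\|_*=O_p(\lambda_K^{-1/6})$.

By (4),

$$\hat\beta-P\beta Q=\hat RD\hat Q+F_X\beta Q+P\beta F_Y+F_X\beta F_Y.$$

The first term on the right has supremum norm at most
$$\|\hat P\|_*\|\hat RD\|\,\|\hat Q\|_*=O_p\{(\rho_M\lambda_K)^{-1/6}r_n/\rho_M\}=o_p(1).$$
The set $\{\beta(\cdot,t):t\in\mathcal T\}$ is compact in $L^2$, so (13) gives
$$\|F_X\beta Q\|_\infty\le\sup_t\|F_X\beta(\cdot,t)\|_\infty+c\|F_X\|_*\|\beta Q-\beta\|_\infty=o_p(1).$$
The third term is handled in the same way after transposition. Since $\beta$ is a compact operator, (13) also gives $\|F_X\beta F_Y\|_\infty\le\|F_X\beta\|_*\|F_Y\|_*=o_p(1)$. This proves (6).

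Under the conditions in the last sentence of the theorem, $r_n=o(n^{-2/7})$. Since $d_n>0$, (7) and its analog give $d_n>2/\{\sqrt n\max(h_X,h_Y)^2\}\ge cn^{-3/14}$. Hence $d_n(\rho_M\lambda_K)^{1/6}\ge d_n^{4/3}\ge cn^{-2/7}$, and (B6) follows. □

PROOF OF THEOREM 3. Let $\mathcal S=\mathcal T=[-1,1]$. Choose an infinitely differentiable function $\theta$, compactly supported in $(1/2,1)$, with $\|\theta\|=1$, $\int s^2\theta(s)\,ds=0$ and $\int\theta>0$. Put $\psi_1(s)=(5/2)^{1/2}s^2$ and, for $m\ge2$,

$$u_m(s)=8^m\theta(-64^ms),\qquad v_m(s)=2^{m/2}\theta(2^ms),\qquad\psi_m=(u_m+v_m)/\sqrt2.$$

The functions $u_m,v_m$ have disjoint supports and are orthogonal to $\psi_1$, so the $\psi_m$ are orthonormal. Moreover, $\int|u_m|=c8^{-m}$ and $\int\psi_m\ge c2^{-m/2}$.

Let $\rho_m=2^{-m^2}$. With independent $N(0,\rho_m)$ variables $\zeta_m,\zeta_m'$, set

$$X=\sum_{m\ge1}\zeta_m\psi_m,\qquad Y=\zeta_1\psi_1+\sum_{m\ge2}\zeta_m'\psi_m.$$

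Each derivative of $\psi_m$ grows at most geometrically in $m$, so the trajectories and covariances are infinitely differentiable. We have $H=G$, $\beta(s,t)=\psi_1(s)\psi_1(t)$ and $C=\rho_1\beta$. Thus (A1) and (A2) hold.

Take $L=N=2$, independent uniform times and standard normal errors. Let $K_1(u)=\frac34(1-u^2)_+$ and $K_2(u,v)=K_1(u)K_1(v)$. With $n_m=2^{4m^2+8m}$, choose $K=M=\max\{m:n_m\le n\}$ and

$$b_X=b_Y=n^{-1/6},\qquad h_1=h_2=n^{-1/8},\qquad h_X=h_Y=2^{-M/2}n^{-1/8}.$$

Since $n^{1/4}\ge2^{M^2+2M}$, conditions (B1)–(B4) and (R1)–(R2) hold. For $m\le M$, we have $A_m\le4/\rho_M$, while $\sqrt n\,h_X^2\ge2^M/\rho_M$. So (B5) holds. It would still hold with $A_m^2$ in the numerators, which is the form that the resolvent expansion in [13] actually yields.

Now let $n=n_M$, so that $h_1^2=4^{-M}\rho_M$ and $h_X^2=8^{-M}\rho_M$. Here $\omega_n=O(h)$, and Lemma A.1 gives

$$\|\Delta\|_2+\|\hat H-H\|_2=O_p(8^{-M}\rho_M),\qquad\|\hat C-C-h_1^2B_C\|_2=O_p(n^{-5/16})=o_p(8^{-M}\rho_M).$$

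Since $d_n\ge\rho_M/2$, Lemma A.3 shows that $\|\hat P-P\|_2$, $\|\hat Q-Q\|_2$ and $\rho_M\|\hat R-R\|$ are $O_p(8^{-M})$. As $P\beta Q=\beta$, identity (4) becomes, in the Hilbert–Schmidt norm,

$$\hat\beta-\beta=4^{-M}\rho_MRB_CQ+O_p(8^{-M}).$$

We have $\rho_MRu_M=\psi_M/\sqrt2$ and $B_C(s,t)=\frac{\rho_1}{10}\{\psi_1''\psi_1(t)+\psi_1(s)\psi_1''\}$, where $\psi_1''$ is a positive constant. Therefore

$$\langle u_M,(\hat\beta-\beta)\psi_1\rangle=c4^{-M}\int\psi_M+O_p(8^{-M})\ge c2^{-5M/2}$$

with probability tending to one. The left side is at most $\|\hat\beta-\beta\|_\infty\int|u_M|\int|\psi_1|=c8^{-M}\|\hat\beta-\beta\|_\infty$. Hence $\|\hat\beta-\beta\|_\infty\ge c2^{M/2}$ with probability tending to one. □
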